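\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\newcommand{\R}{\mathbb{R}}
\newcommand{\distr}{\blacktriangle}
\newcommand{\V}{\mathbf{c}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\popp}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Intrinsic complements and sub-Laplacians\\ on sub-Riemannian manifolds of bounded step}
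\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The macroscopic Laplacian $\Delta_\omega$ of a sub-Riemannian manifold depends on a volume $\omega$. The microscopic Laplacian $L^\V$, which comes from a geodesic random walk, depends on a complement $\V$ to the distribution. Boscain, Neel and Rizzi studied the equation $\Delta_\omega=L^\V$ on Carnot groups and on corank $1$ structures, and reported the belief that no intrinsic complement exists in general. We prove the following.
\begin{itemize}
\item For every $s$, the structures of step at most $s$ carry an intrinsic smooth Riemannian extension, determined at each point by a finite jet. This gives an intrinsic complement and an intrinsic smooth volume. Equiregularity is not assumed.
\item The bound on the step is necessary. On the class of all structures of given rank and dimension, no complement and no volume is both local and intrinsic.
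\item In any corank, every volume admits a complement with $\Delta_\omega=L^\V$ if and only if the distribution has no nonzero characteristic vector. When the characteristic spaces have constant dimension, we find all volumes that admit such a complement. For bounded step we select one intrinsically.
\end{itemize}
The main tool is an a priori comparison between two orthonormal frames of the same structure. It follows by blow-up from a rigidity theorem for homogeneous spaces of nilpotent groups.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Riemannian setting}

A Riemannian metric determines a volume, and hence the divergence of the gradient. It also determines a uniform law on the unit covectors at each point, and hence a geodesic random walk. After parabolic rescaling, the two constructions give the same operator. Neither involves a choice, and both are local: near a point, they depend only on the metric near that point. We ask how much of this survives in sub-Riemannian geometry.

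\subsection{The sub-Riemannian setting}

Fix integers $2\le k<n$. A \emph{sub-Riemannian structure} $(M,\distr,\g)$ consists of a smooth $n$-manifold, a bracket-generating distribution of constant rank $k$, and a scalar product on the distribution. A \emph{frame} is a local orthonormal frame $X=(X_1,\dots,X_k)$ of $\distr$. A \emph{volume} is a smooth positive density. A \emph{complement} is a smooth subbundle $\V$ with $TM=\distr\oplus\V$. A \emph{Riemannian extension} is a Riemannian metric that restricts to $\g$ on $\distr$. It determines a volume and an orthogonal complement.

A volume $\omega$ gives the \emph{macroscopic Laplacian} $\Delta_\omega=\mathrm{div}_\omega\circ\grad$, where $\grad$ is the horizontal gradient. A complement $\V$ gives the \emph{microscopic Laplacian}
\begin{equation}\label{eq:micro}
L^\V\phi(q)=\lim_{\eps\to0}\frac{2k}{\eps^2}\int\big(\phi(\exp_q(\eps\lambda))-\phi(q)\big)\,d\sigma_q(\lambda).
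\end{equation}
Here $\sigma_q$ is the uniform probability on the sphere of unit covectors that annihilate $\V_q$. Boscain, Neel and Rizzi \cite[\S5]{BNR} show that the limit is locally uniform, and that a large class of measures on the whole cylinder of unit covectors gives the same operator.

\subsection{On intrinsic complements}

Popp's construction provides an intrinsic volume on equiregular structures, but it blows up at singular points such as those of the Martinet surface. For complements less is known, and \cite[\S1]{BNR} records the belief that intrinsic complements and intrinsic Riemannian extensions do not exist in general. We use the following notion, which covers Popp's volume and the Reeb direction.

\begin{definition}\label{d:local}
A \emph{local intrinsic} complement on a class of structures assigns a smooth complement to each member, in such a way that every isometry between open subsets of two members carries one complement to the other. It has \emph{finite order} if, for some $r$, its value at a point, in any chart, is one fixed smooth function of the $r$-jet of any frame at that point. The same terms apply to volumes and to Riemannian extensions.
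\end{definition}

This is stronger than the notion in \cite{BNR}, which involves only global isometries. Our main result is the following.

\begin{theorem}\label{t:main}
For all $n,k,s$, the class of sub-Riemannian structures of dimension $n$, rank $k$ and step at most $s$ has a local intrinsic Riemannian extension of finite order. In particular, it has a local intrinsic complement $\V$ and a local intrinsic volume $\omega$, and hence intrinsic operators $L^\V$ and $\Delta_\omega$ with smooth coefficients.
\end{theorem}

The theorem applies to all equiregular structures at once, since their step is at most $n-k+1$. It also applies to any compact manifold, and it gives a volume that is smooth and positive across the singular set. Its only hypothesis cannot be removed, even if one gives up finite order.

\begin{theorem}\label{t:nogo}
For all $2\le k<n$, the class of all sub-Riemannian structures of dimension $n$ and rank $k$ has no local intrinsic complement and no local intrinsic volume.
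\end{theorem}

\begin{rmk}
The extension in Theorem~\ref{t:main} is not unique. The construction involves some universal choices, made once for all structures in the class. Its order depends only on $n,k,s$, but comes from a compactness argument, and we have no explicit bound for it.
\end{rmk}

\subsection{The equivalence problem}

Call $\V$ and $\omega$ \emph{compatible} if $L^\V=\Delta_\omega$. This is equivalent to the symmetry of $L^\V$ with respect to $\omega$ \cite[\S6]{BNR}. We consider two questions from \cite{BNR}, keeping their labels.\\[2mm]
{\bf Q2:} Which volumes have a compatible complement, and when is it unique?\\[2mm]
{\bf Q3:} When are the volume and the complement of a Riemannian extension compatible? In particular, can this happen for an intrinsic extension?\\[2mm]
They are treated in \cite{BNR} for Carnot groups and corank $1$ structures. In general, the answer depends on the \emph{characteristic spaces}
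\[
\K_q=\{V(q)\mid V\text{ horizontal, and }[V,W](q)\in\distr_q\text{ for every horizontal }W\}.
\]
A volume $\omega$ induces a density on $TM/\distr$, namely $\nu_\omega=\omega(X_1,\dots,X_k,\cdot,\dots,\cdot)$.

\begin{theorem}\label{t:equiv}
Let $(M,\distr,\g)$ be any sub-Riemannian structure.
\begin{itemize}
\item[(i)] Every volume has a compatible complement if and only if $\K_q=0$ for all $q$.
\item[(ii)] Suppose that $\K$ has constant rank. Then $\omega$ has a compatible complement if and only if $\nu_\omega$ is invariant under the flows of the sections of $\K$. In that case the compatible complements are the sections of an affine bundle of rank $k(n-k-1)+\rank\K$. Uniqueness thus holds exactly for contact structures.
\item[(iii)] In the situation of (ii), suppose that compatible complements exist and that the step is at most $s$. Then one of them can be selected in a way that commutes with all local isometries preserving the volume.
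\item[(iv)] Suppose that $\distr$ is real-analytic, with no condition on $\K$. Then $\omega$ has a compatible complement if and only if, for each $q$, some complement makes $\Delta_\omega-L^\V$ vanish to infinite order at $q$.
\end{itemize}
\end{theorem}

\begin{cor}\label{c:Q3}
The structures of step at most $s$ with $\K=0$ have a local intrinsic Riemannian extension whose volume and complement are compatible. The equiregular structures with $\K=0$ have one whose volume is Popp's volume $\popp$, so that $\Delta_\popp=L^\V$ for a local intrinsic complement $\V$.
\end{cor}

The condition $\K=0$ holds, for instance, for all fat structures and for all equiregular structures of rank $2$. It cannot be dropped: Example~\ref{ex:nopair} is a compact quasi-contact manifold on which no complement is compatible with any volume. Nevertheless, for bounded step, every $\Delta_\omega$ arises from a geodesic random walk determined by the structure and by $\omega$, once the law of a step may depend on its length (Section~\ref{s:walk}).

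\subsection{Comparison with recent literature}

Morimoto \cite{Mor} constructs a canonical Cartan connection on structures with constant symbol, that is, with isometric nilpotent approximations at all points. Grong \cite{Grong} and Grong and Slov\'ak \cite{GS} obtain canonical gradings and affine connections in the same setting. Hladky \cite{Hladky} constructs an intrinsic complement and extension on equiregular structures that satisfy a nondegeneracy condition. Beschastnyi, Cattafi and Mestre \cite{BCM} study corank $1$ structures with varying symbol by means of groupoids. These constructions are more explicit than ours, but all of them assume equiregularity and some further condition.

Yan, Zhang and Zhang \cite{YZZ}, extending Capogna and Le Donne \cite{CL}, prove that the isometry group of any sub-Riemannian manifold is a Lie group of diffeomorphisms, and deduce that it preserves some Riemannian extension. That extension comes from Palais' theorem on proper actions. It depends on choices made on the given manifold, and is subject to no constraint when the group is trivial. Theorem~\ref{t:nogo} shows that their statement has no local version in the same generality, and Theorem~\ref{t:main} gives one for bounded step.

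The compatibility equation appears in \cite{Tan,GL,GT,BNR}. The linear equation for a change of complement is used by Tan \cite{Tan}, who solves it for fat distributions, and in \cite{BNR} for corank $1$ structures and Carnot groups. Theorem~\ref{t:equiv} is an elementary extension of those computations, except for part (iii), which needs Theorem~\ref{t:main}. The existence of a compatible pair is asserted in \cite{Tan} for arbitrary distributions, but Example~\ref{ex:nopair} rules this out. A related problem for stochastic developments is solved in \cite{BHM}, for constant symbol.

Several ideas in the proofs are borrowed. The choice of a bracket basis of maximal determinant is due to Nagel, Stein and Wainger \cite{NSW}. Lemma~\ref{l:taylor} is a formal version of a principle going back to Nagano \cite{Nagano}. The matrix $Q^\Gamma$ of Section~\ref{s:construction} is a coordinate form of the Jacobi curve \cite{AZ}. Theorem~\ref{t:rigid} extends to homogeneous spaces the rigidity of local isometries of Carnot groups, for which see \cite{LO} and the references there. Lemma~\ref{l:peetre} follows the pattern of the nonlinear Peetre theorem \cite{Slovak}.

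\section{Preliminaries}

We refer to \cite{ABB} for background. In Sections 2--5 the integer $s\geq2$ is fixed, and all structures have step at most $s$.

\subsection{Computations with frames}

For a word $I=(i_1,\dots,i_j)$ in the letters $1,\dots,k$, set $|I|=j$ and $X_I=[X_{i_1},[X_{i_2},\dots,X_{i_j}]]$. The step is at most $s$ when the $X_I$ with $|I|\le s$ span each tangent space. A frame then defines a Euclidean norm on covectors,
\[
|\lambda|_X^2=\sum_{|I|\le s}\langle\lambda,X_I\rangle^2 .
\]
We use the same symbol for the dual norm on vectors. For $\rho>0$, the frame $\rho X$ is orthonormal for $\rho^{-2}\g$, and
\begin{equation}\label{eq:scale}
\rho^s|\lambda|_X\le|\lambda|_{\rho X}\le\rho|\lambda|_X\qquad\text{for }\rho\le1.
\end{equation}

\begin{definition}
A frame $X$ is \emph{$(N,C)$-bounded at $q$} if $|X_J(q)|_X\le C$ for all $|J|\le N$, and there are $\eta^1,\dots,\eta^k\in T_q^*M$ with $\langle\eta^i,X_j\rangle=\delta_{ij}$ and $|\eta^i|_X\le C$.
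\end{definition}

\begin{lemma}\label{l:taylor}
Fix words $I_1,\dots,I_n$. Let $Y$ be a frame such that the $Y_{I_a}(q)$ form a basis, and write $Y_J(q)=\sum_ac_J^aY_{I_a}(q)$. In the coordinates
\begin{equation}\label{eq:coords}
y\mapsto e^{y_nY_{I_n}}\circ\dots\circ e^{y_1Y_{I_1}}(q),
\end{equation}
each Taylor coefficient of $Y_i$ at $0$ is a universal polynomial in finitely many of the $c_J^a$.
\end{lemma}

\begin{proof}
Put $Y^\alpha=Y_{I_1}^{\alpha_1}\cdots Y_{I_n}^{\alpha_n}$, so that $\partial^\alpha f(0)=Y^\alpha f(q)$ for every function $f$. We claim that
\[
Y_{J_1}\cdots Y_{J_r}f(q)=\sum_{|\beta|\le r}p_\beta\,Y^\beta f(q),
\]
where the $p_\beta$ are universal polynomials in the $c_J^a$. We use induction on $r$. By the Jacobi identity, $[Y_J,Y_{J'}]$ is a universal linear combination of the $Y_{J''}$. So the factors can be reordered, at the cost of products with $r-1$ factors. Since we evaluate at $q$, the leftmost factor $Y_J$ can be replaced by $\sum_ac_J^aY_{I_a}$. Bringing each factor to the left in turn, and then sorting, proves the claim.

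Now apply the claim to $\partial^\alpha(Y_iy_b)(0)=Y^\alpha Y_iy_b(q)$, and note that $Y^\beta y_b(q)=\partial^\beta y_b(0)$ is a universal constant.
\end{proof}

\subsection{The Hamiltonian flow}

Let $H=\frac12\sum_i\langle\cdot,X_i\rangle^2$ be the Hamiltonian, let $\pi:T^*M\to M$ be the projection, and let $\exp_q=\pi\circ e^{\vec H}|_{T_q^*M}$. By homogeneity, $e^{\vec H}(t\lambda)=t\,e^{t\vec H}(\lambda)$. In a chart $x$, the term of degree $j$ in the Taylor series of $x\circ\pi\circ e^{\vec H}$ at $\lambda=0$ is $\vec H^jx/j!$. Its coefficients are polynomials in a finite jet of the frame. If $\alpha$ is the Liouville form, then $\mathcal L_{\vec H}\alpha=dH$, so
\begin{equation}\label{eq:liouville}
(e^{t\vec H})^*\alpha=\alpha+t\,dH .
\end{equation}
Restricting to a fiber gives the Gauss lemma:
\begin{equation}\label{eq:gauss}
\langle e^{\vec H}(\lambda),d_\lambda\exp_q(\xi)\rangle=d_\lambda(H|_{T_q^*M})(\xi),\qquad\lambda,\xi\in T_q^*M.
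\end{equation}

\subsection{Nilpotent models}

Let $\mathfrak f$ be the free nilpotent Lie algebra of step $s$ on generators $e_1,\dots,e_k$, and let $G$ be its simply connected group. Denote by $\delta_L$ the dilations of $G$, and by $\|g\|$ the Carnot--Carath\'eodory distance of $g$ from the identity.

\begin{definition}
A \emph{model} is a space $\Sigma=\exp(\mathfrak k)\backslash G$, where $\mathfrak k\subset[\mathfrak f,\mathfrak f]$ is a subalgebra of codimension $n$ in $\mathfrak f$. We denote by $o$ its base point and by $Y_1,\dots,Y_k$ the vector fields induced by the left-invariant fields $e_1,\dots,e_k$.
\end{definition}

The abelianization of $G$ descends to a map $x:\Sigma\to\R^k$ with $Y_ix_j=\delta_{ij}$. Hence $Y$ is a global frame of an analytic structure, which need not be equiregular. We need three properties.
\begin{itemize}
\item We have $Y_i=\grad x_i$ and $H(dx_i)=1/2$. So the integral curves of $Y_i$ are normal geodesics.
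\item The distance is complete, because closed balls are images of closed balls of $G$. The field $\vec H$ is complete too. Indeed, the functions $h_I=\langle\cdot,Y_I\rangle$ satisfy the finite linear system $\dot h_I=\sum_ih_ih_{iI}$, whose coefficients $h_i$ are bounded along each trajectory.
\item The Jacobian determinant of $\exp_o$ has a nonzero Taylor series at $0$. Indeed, by Agrachev's theorem \cite{Ag}, \cite[Theorem 11.8]{ABB}, on a complete structure the images of the regular points of $\exp_o$ contain an open dense set. So the Jacobian is a nonzero analytic function on $T_o^*\Sigma$.
\end{itemize}

The next lemma is a special case of a theorem of Antonelli and Le Donne \cite{ALD}. We include a short proof.

\begin{lemma}\label{l:poly}
If $f\in C^\infty(G)$ is annihilated by a power of each $e_i$, then $f$ is a polynomial in exponential coordinates.
\end{lemma}

\begin{proof}
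The class of such functions is stable under each $e_j$, because $e_i^me_j=\sum_{l<s}\binom ml(\ad_{e_i}^le_j)\,e_i^{m-l}$. Let $F(t)=\exp(t_1e_{i_1})\cdots\exp(t_re_{i_r})$. Expanding in $t_r$ and using induction on $r$, we see that $f\circ F$ is a polynomial.

By Chow's construction, for some word the image of $F$ contains a neighborhood of the identity. Since $F(Lt)=\delta_LF(t)$, this $F$ is onto. So, for each $g$, the function $L\mapsto f(\delta_Lg)$ is a polynomial of degree at most $D=\deg(f\circ F)$. Therefore $f(g)=\sum_{j\le D}\frac1{j!}\partial_L^jf(\delta_Lg)|_{L=0}$, and the right side is a polynomial in $g$.
\end{proof}

\section{Isometries of nilpotent models}

\begin{theorem}\label{t:rigid}
Let $\phi$ be an analytic isometry between connected open subsets of two models $\Sigma$ and $\Sigma'$. Then $\phi^*Y'_a=\sum_iR_{ai}Y_i$ for a constant orthogonal matrix $R$.
\end{theorem}

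\begin{proof}
\emph{1. Continuation.} Consider the space of germs of analytic local isometries from $\Sigma$ to $\Sigma'$, with the sheaf topology. It is Hausdorff by analyticity, and the source and target maps are local diffeomorphisms. Let $\Omega$ be the component containing the germs of $\phi$. The frames $Y$ and $Y'$ pull back to two frames of a single structure on $\Omega$. We claim that they consist of complete fields.

Let $\psi$ be an analytic isometry defined on an open set $U\subset\Sigma$, and let $\Psi$ be its cotangent lift. For $t\in\R$ put
\[
\Psi_t=e^{t\vec H'}\circ\Psi\circ e^{-t\vec H}\qquad\text{on }e^{t\vec H}(T^*U).
\]
This map carries $H$ to $H'$. By \eqref{eq:liouville}, it also preserves the Liouville forms. Fix $\mu\in T^*U$. For small $t$ we have $\Psi_t=\Psi$ near $e^{t\vec H}(\mu)$, so the differential of $\Psi_t$ at that point sends vertical vectors to vertical vectors. By analyticity in $t$, this holds for all $t$.

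Since $\mu$ is arbitrary, near $e^{t\vec H}(\mu)$ the map $\Psi_t$ covers an analytic local diffeomorphism $\psi_t$. As $\Psi_t$ preserves the Liouville forms, it is the cotangent lift of $\psi_t$. As it preserves the Hamiltonians, which are quadratic on the fibers, $\psi_t$ is an isometry. For $t$ close to $t_0$, the map $\Psi_t$ agrees near $e^{t\vec H}(\mu)$ with the lift of $\psi_{t_0}$, because this lift intertwines the flows. So the germs of the $\psi_t$ form a continuous path over the geodesic $\pi(e^{t\vec H}(\mu))$.

Thus normal geodesics of $\Sigma$ lift to $\Omega$ for all times. In particular each $Y_i$ is complete on $\Omega$. By symmetry, so is each $Y_i'$.

\emph{2. Two actions.} A theorem of Palais \cite[Ch.~IV, Theorem III]{Palais} states that, if complete fields on a Hausdorff manifold generate a finite-dimensional Lie algebra, then this algebra integrates to a global Lie group action. So $Y$ and $Y'$ define two right actions of $G$ on $\Omega$, written $q\cdot g$ and $q*g$. Let $d$ be the sub-Riemannian distance of $\Omega$. Using the same controls in $G$ and in $\Omega$, we find that
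\begin{equation}\label{eq:balls}
d(q,q\cdot g)\le\|g\|,\qquad\{q'\mid d(q,q')<r\}=\{q*h\mid\|h\|<r\}.
\end{equation}
In particular the action $*$ is transitive.

\emph{3. The brackets of $Y$ annihilate $x'$.} Pull back to $\Omega$ the functions $x'_a$ of the model $\Sigma'$. Since $Y'_a=\grad x'_a$, we have $Y'_a=\sum_iR_{ai}Y_i$, where $R_{ai}=Y_ix'_a$ is an orthogonal matrix at each point. We prove that $Y_Ix'=0$ for $|I|\ge2$, by descending induction on $|I|$. This is clear for $|I|>s$.

Let $|I|=j\ge2$, and assume the claim for longer words. Put $Z=Y_I$ and $f_a=Zx'_a$. Then $[Y_i,Z]x'_a=0$, that is, $ZR_{ai}=Y_if_a$. Applying $Z$ to $\sum_iR_{ai}R_{bi}=\delta_{ab}$ gives
\[
Y'_af_b+Y'_bf_a=0 .
\]
In particular $Y'_af_a=0$. It follows that
\[
(Y'_a)^{s+1}f_b=-(Y'_a)^sY'_bf_a=-(\ad_{Y'_a}^sY'_b)f_a=0 .
\]
Fix $b$ and $q_0\in\Omega$. By Lemma~\ref{l:poly}, the function $\tilde f(g)=f_b(q_0*g)$ is a polynomial on $G$.

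The function $x'_b$ is $1$-Lipschitz, and $Z$ comes from an element of degree $j$ of $\mathfrak f$. By \eqref{eq:balls}, there is $c>0$ such that, for all $q\in\Omega$ and $t>0$,
\begin{equation}\label{eq:displ}
\Big|\int_0^tf_b(e^{\tau Z}(q))\,d\tau\Big|\le d(q,e^{tZ}(q))\le c\,t^{1/j}.
\end{equation}
Suppose that $\tilde f$ has weighted degree $D\ge1$. Choose $g$ at which its top homogeneous part $\tilde f_D$ is nonzero. As $L\to\infty$,
\[
\tilde f\big((\delta_Lg)h\big)=L^D\tilde f_D(g)+O(L^{D-1}),\qquad\text{uniformly for }\|h\|\le c+1.
\]
By \eqref{eq:balls}, on the ball of radius $c+1$ around $q=q_0*\delta_Lg$, the function $f_b$ then has constant sign and size of order $L^D$. This ball contains $e^{\tau Z}(q)$ for $0\le\tau\le1$, which contradicts \eqref{eq:displ} for large $L$. So $f_b$ is constant. Letting $t\to\infty$ in \eqref{eq:displ}, and using $j\geq 2$, we get $f_b=0$.

\emph{4. Conclusion.} Put $S_{lij}=\sum_a(Y_lR_{ai})R_{aj}$. It is skew in $i,j$, because $R$ is orthogonal. It is symmetric in $l,i$, because $[Y_l,Y_i]x'=0$. Hence $S=0$. So $Y_lR=0$ for all $l$, and $R$ is constant by the bracket-generating condition.
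\end{proof}

\section{Comparison of frames}

\subsection{A blow-up lemma}

\begin{lemma}\label{l:blowup}
Let $X^m$ be frames of a sequence of structures, with $X^m$ $(m,C_m)$-bounded at $q_m$. Let $0<\rho_m\le1$ satisfy $\rho_mC_m\to0$. Along a subsequence, there are charts centered at $q_m$, and a model $(\Sigma,Y)$ with an analytic chart centered at $o$, such that every Taylor coefficient of $\rho_mX^m$ at $0$ converges to that of $Y$.
\end{lemma}

\begin{proof}
Put $Y^m=\rho_mX^m$. Among words of length at most $s$, choose $I_1,\dots,I_n$ maximizing $|\det(Y^m_{I_1},\dots,Y^m_{I_n})(q_m)|$. Along a subsequence these words do not depend on $m$. Define $c_J^a=c_J^a(m)$ as in Lemma~\ref{l:taylor}. By Cramer's rule, $|c_J^a|\le1$ for $|J|\le s$. So the basis dual to the $Y^m_{I_a}(q_m)$ has bounded norm $|\cdot|_{Y^m}$. For $s<|J|\le m$, by \eqref{eq:scale},
\[
|\langle\lambda,Y^m_J\rangle|\le\rho_m^{s+1}C_m|\lambda|_{X^m}\le\rho_mC_m|\lambda|_{Y^m}.
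\]
Along a further subsequence, therefore, $c_J^a\to\hat c_J^a$ for every $J$, and $\hat c_J^a=0$ for $|J|>s$.

By Lemma~\ref{l:taylor}, the Taylor series of $Y^m$ in the coordinates \eqref{eq:coords} converge to formal vector fields $\hat Y_i$, with $\hat Y_J(0)=(\hat c_J^a)_a$. Evaluation at $0$ is a linear map from the free Lie algebra on $k$ generators onto $\R^n$. Its kernel is a subalgebra, and contains all brackets of length greater than $s$. So it defines a subalgebra $\mathfrak k\subset\mathfrak f$ of codimension $n$.

Let $\eta^i$ be the covectors given by the boundedness of $X^m$. For $|J|\le s$, the number $\langle\eta^i/\rho_m,Y^m_J\rangle$ tends to $1$ if $J=(i)$, and to $0$ otherwise. Thus the abelianization $\mathfrak f\to\R^k$ factors through evaluation at $0$, that is, $\mathfrak k\subset[\mathfrak f,\mathfrak f]$.

The frame $Y$ of the model $\exp(\mathfrak k)\backslash G$ satisfies $Y_J(o)=\sum_a\hat c_J^aY_{I_a}(o)$. By Lemma~\ref{l:taylor} again, its Taylor series in the coordinates \eqref{eq:coords} is $\hat Y$.
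\end{proof}

\begin{cor}\label{c:order}
There is $\kappa=\kappa(n,k,s)$ such that, at every point $q$ of every structure, the Jacobian determinant of $\exp_q$ has a nonzero Taylor coefficient of degree at most $\kappa$ at $\lambda=0$.
\end{cor}

\begin{proof}
Otherwise, choose frames $X^m$ and points $q_m$ at which the order of vanishing exceeds $m$. Each $X^m$ is $(m,C_m)$-bounded for some $C_m\ge1$. Rescaling a frame composes $\exp_q$ with a homothety, so it does not change the order. Lemma~\ref{l:blowup}, with $\rho_m=1/(mC_m)$, gives a model whose Jacobian has zero Taylor series. This is impossible.
\end{proof}

\subsection{The comparison theorem}

Two frames of one structure differ by a rotation that varies from point to point, and its derivatives enter the brackets. The next result says that bounds on each frame separately are enough to compare them.

\begin{theorem}\label{t:compare}
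There is $N=N(n,k,s)\ge s$ with the following property. For every $C$ there is $C'$ such that, if two frames $X,X'$ of the same structure are $(N,C)$-bounded at $q$, then $|\lambda|_{X'}\le C'|\lambda|_X$ for all $\lambda\in T_q^*M$.
\end{theorem}

\begin{proof}
\emph{1. Choice of a scale.} Define the \emph{distortion} of two norms as the least $D\ge1$ such that each is at most $D$ times the other. Given $X$ and $X'$, let $D(\rho)$ be the distortion of $|\cdot|_{\rho X}$ and $|\cdot|_{\rho X'}$ on $T_q^*M$. It is continuous in $\rho$, and \eqref{eq:scale} gives $D(1)\le\rho^{1-s}D(\rho)$ for $\rho\le1$.

Write $X'=RX$, with $R$ orthogonal. By the Leibniz rule,
\begin{equation}\label{eq:leibniz}
X'_I=\sum_{|J|=|I|}(R^{\otimes|I|})_{IJ}X_J+\sum_{|J|<|I|}a_{IJ}X_J
\end{equation}
for some functions $a_{IJ}$, which vanish if $R$ is constant. So the vector $(\rho^{|I|}\langle\lambda,X'_I\rangle)_{|I|\le s}$ is obtained from $(\rho^{|J|}\langle\lambda,X_J\rangle)_{|J|\le s}$ by a matrix that is orthogonal up to $O(\rho)$. Hence $D(\rho)\to1$ as $\rho\to0$.

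Suppose that the theorem is false. For each $m\ge s$ there is then $C_m\ge1$ such that $D(1)$ is unbounded over pairs of $(m,C_m)$-bounded frames. Choose such a pair $X^m,X'^m$, at a point $q_m$, with $D(1)\ge2(mC_m)^{s-1}$. Choose $\rho_m\in(0,1)$ with $D(\rho_m)=2$. Then $\rho_mC_m\le1/m$.

Apply Lemma~\ref{l:blowup} to both sequences. We get charts $y_m,y'_m$ and models $(\Sigma,Y)$, $(\Sigma',Y')$. Let $A_m$ be the matrix that converts the coordinates of a covector at $q_m$ from the first chart to the second. Since $D(\rho_m)=2$, the matrices $A_m^{\pm1}$ are bounded. Along a subsequence, $A_m$ tends to an isomorphism $A:T_o^*\Sigma\to T_{o'}^*\Sigma'$. It satisfies $H'\circ A=H$, and
\begin{equation}\label{eq:two}
\text{the norms }|\lambda|_Y\text{ and }|A\lambda|_{Y'}\text{ on }T_o^*\Sigma\text{ have distortion }2.
\end{equation}

\emph{2. An isometry in the limit.} Consider a map $\mathcal E$ from a neighborhood of $0\in\R^n$ into a chart in which the cometric has matrix $\mathbf h$. Put
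\[
\Theta=\det d\mathcal E,\qquad P=\adj(d\mathcal E)\,(\mathbf h\circ\mathcal E)\,\adj(d\mathcal E)^T,
\]
where $\adj$ is the adjugate. A change of target chart multiplies $\Theta$ by its Jacobian determinant, and $P$ by the square of that determinant.

Take for $\mathcal E$ the exponential map at $q_m$ of the rescaled structure, with covectors written in the chart $y_m$. Read its values first in $y_m$ and then in $y'_m$. The two resulting pairs $(\Theta,P)$ and $(\Theta',P')$ satisfy
\begin{equation}\label{eq:cleared}
\Theta'^2P=\Theta^2P'.
\end{equation}
The Taylor coefficients of both sides are polynomials in $A_m$ and in the jets of the two rescaled frames, each in its own chart. So \eqref{eq:cleared} holds in the limit, as an identity of Taylor series, for
\[
\mathcal E=\exp_o,\qquad\mathcal E'=\exp'_{o'}\circ A .
\]
By analyticity it holds near $0$. Neither $\Theta$ nor $\Theta'$ vanishes identically. So there is a connected open set $W$ near $0$ on which $\mathcal E$ and $\mathcal E'$ are diffeomorphisms onto their images. By \eqref{eq:cleared}, the two cometrics have the same pullback to $W$. Thus $\phi=\mathcal E'\circ(\mathcal E|_W)^{-1}$ is an analytic isometry.

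\emph{3. Contradiction.} By Theorem~\ref{t:rigid} and \eqref{eq:leibniz}, the cotangent lift of $\phi$ carries $|\cdot|_Y$ to $|\cdot|_{Y'}$. By \eqref{eq:gauss} and $H'\circ A=H$, it sends $e^{\vec H}(\lambda)$ to $e^{\vec H'}(A\lambda)$ for $\lambda\in W$. Hence
\[
|e^{\vec H}(\lambda)|_Y^2=|e^{\vec H'}(A\lambda)|_{Y'}^2
\]
on $W$, and by analyticity on all of $T_o^*\Sigma$. Replace $\lambda$ by $t\lambda$, divide by $t^2$, and let $t\to0$. We get $|\lambda|_Y=|A\lambda|_{Y'}$, which contradicts \eqref{eq:two}.
\end{proof}

\section{The intrinsic extension}\label{s:construction}

We prove Theorem~\ref{t:main} by averaging twice. The first average attaches a frame to each adapted basis of $T_qM$. The second runs over those bases whose frame has bounded brackets, and Theorem~\ref{t:compare} makes it converge.

For $r\ge s$, let $\mathcal J^r$ be the set of $r$-jets at $0\in\R^n$ of $k$-tuples of vector fields that are independent and have step at most $s$ at $0$. It is an open subset of a vector space. Each element is the jet of a polynomial frame, which defines a structure near $0$.

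\subsection{An averaging lemma}

Fix the function $\psi(t)=te^{-1/t}$ for $t>0$, with $\psi(t)=0$ for $t\le0$.

\begin{lemma}\label{l:average}
Let $p:\mathcal F\to\mathcal B$ be a fiber bundle with a smooth family of positive densities $\mu_b$ on the fibers. Let $E:\mathcal F\to[0,\infty)$ be smooth, and suppose that $(p,E)$ is proper. For each $b$ there is a unique $c(b)$ such that
\[
\mu_b^E=\psi(c(b)-E)\,\mu_b
\]
is a probability measure. For every smooth $f$ on $\mathcal F$, the function $b\mapsto\int f\,d\mu_b^E$ is smooth.
\end{lemma}

\begin{proof}
By properness, $I(b,c)=\int\psi(c-E)\,d\mu_b$ is finite and smooth. It vanishes for $c\le0$ and tends to infinity with $c$. Also $\partial_cI>0$ wherever $I>0$. So $I(b,c)=1$ has a unique solution $c(b)$, which is smooth by the implicit function theorem. The last claim follows from properness as well.
\end{proof}

\subsection{A connection for each basis}

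The values $\Gamma$ at $q$ of torsion-free connections form an affine space over $S^2T_q^*M\otimes T_qM$. Each $\Gamma$ gives a splitting $T_\lambda(T^*M)=T_qM\oplus T_q^*M$ for $\lambda\in T_q^*M$. In a chart, the components of $(\delta x,\delta p)$ are $\delta x$ and $\xi=\delta p-\Gamma(\lambda)\delta x$, where $\Gamma(\lambda)_{ab}=\sum_c\lambda_c\Gamma^c_{ab}$.

Write $d_\lambda(\pi\circ e^{\vec H})=\Phi_1(\lambda)\delta x+\Phi_2(\lambda)\delta p$. Then $\Phi_1(0)=I$ and $\Phi_2(\lambda)=d_\lambda\exp_q$. For small $\lambda$, the kernel of this map is the graph $\delta x=-Q^\Gamma(\lambda)\xi$, where
\[
Q^\Gamma(\lambda)=\big(\Phi_1(\lambda)+\Phi_2(\lambda)\Gamma(\lambda)\big)^{-1}\Phi_2(\lambda):T_q^*M\to T_qM .
\]
So the germ of $Q^\Gamma$ at $\lambda=0$ depends only on the structure and on $\Gamma$, and not on the chart. By Corollary~\ref{c:order}, $\det Q^\Gamma$ vanishes at $0$ to order at most $\kappa$. If $Q^0$ corresponds to the flat connection of the chart, then
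\begin{equation}\label{eq:riccati}
Q^0(\lambda)-Q^\Gamma(\lambda)=Q^\Gamma(\lambda)\,\Gamma(\lambda)\,Q^0(\lambda).
\end{equation}

A basis $u$ of $T_qM$ identifies $T_qM$ and $T_q^*M$ with $\R^n$. It also normalizes a Lebesgue measure on the affine space of the $\Gamma$. Using $u$, define
\[
E_1(u,\Gamma)=\|j^{2\kappa+1}Q^\Gamma\|^2+\|j^\kappa\det Q^\Gamma\|^{-2},
\]
where $\|j^lF\|^2$ is the sum of the squares of the Taylor coefficients of $F$ at $0$ of degree at most $l$. In a chart, this is a smooth function of $u$, of $\Gamma$, and of the jet of a frame of some fixed order $r_0\geq s$.

\begin{lemma}\label{l:proper}
If the jet and $u$ range in a compact subset of $\mathcal J^{r_0}\times GL(n)$ and $E_1$ is bounded, then $\Gamma$ is bounded.
\end{lemma}

\begin{proof}
Otherwise, take a sequence along which the jets and the bases converge, $E_1$ is bounded, and $|\Gamma_m|\to\infty$. We may assume that $\Gamma_m/|\Gamma_m|\to T\ne0$, and that $j^{2\kappa+1}Q^{\Gamma_m}$ converges to a matrix polynomial $Q'$. By the second term of $E_1$, the order of $\det Q'$ at $0$ is at most $\kappa$. The same holds for $\det Q^0$, computed from the limit jet.

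Divide \eqref{eq:riccati} by $|\Gamma_m|$ and pass to the limit. This gives $Q'(\lambda)T(\lambda)Q^0(\lambda)=O(|\lambda|^{2\kappa+2})$. Multiplying on both sides by adjugates, we get
\[
\det Q'(\lambda)\,\det Q^0(\lambda)\,T(\lambda)=O(|\lambda|^{2\kappa+2}).
\]
But $T(\lambda)$ is linear and nonzero, so some entry on the left has order at most $2\kappa+1$.
\end{proof}

We may therefore apply Lemma~\ref{l:average} over $\mathcal B=\mathcal J^{r_0}\times GL(n)$. Let $\Gamma(u)$ be the barycenter of the resulting probability measure on the affine space of the $\Gamma$. It depends smoothly on $u$ and on the jet. It does not depend on the chart or on the frame, because $E_1$ and the Lebesgue measure do not.

\subsection{Proof of Theorem~\ref{t:main}}

Let $\varpi:FM\to M$ be the bundle of bases of $TM$. Let $\Xi_a(u)\in T_uFM$ be the horizontal lift of $u_a$ with respect to $\Gamma(u)$. The $\Xi_a$ are smooth vector fields on $FM$. For a basis $u$ at $q$, the map
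\[
y\mapsto\varpi\big(e^{y_1\Xi_1+\dots+y_n\Xi_n}(u)\big)
\]
defines coordinates near $q$, with $\partial_{y_a}=u_a$ at $q$.

Call $u$ \emph{adapted} if $u_1,\dots,u_k$ is an orthonormal basis of $\distr_q$. In that case $\grad y_i=u_i$ at $q$, for $i\le k$. The Gram--Schmidt process turns $\grad y_1,\dots,\grad y_k$ into a frame $X^u$ near $q$, with $X^u_i(q)=u_i$. Each jet of $X^u$ at $q$ is a smooth function of $u$ and of a finite jet of the structure.

Take $N$ from Theorem~\ref{t:compare}. Let $v_J\in\R^n$ be the vector of components of $X^u_J(q)$ in the basis $u$, and put
\[
E_2(u)=\sum_{|J|\le N}|v_J|^2+\Big(\det\sum_{|I|\le s}v_Iv_I^T\Big)^{-1}.
\]
For some $r\ge N$ depending only on $n,k,s$, this is a smooth function on the bundle of adapted bases over $\mathcal J^r$.

We check the properness required by Lemma~\ref{l:average}. Let the jet range in a compact subset of $\mathcal J^r$, and let $E_2(u)$ be bounded. Then the eigenvalues of $\sum_{|I|\le s}v_Iv_I^T$ are bounded above and away from zero. So $|\cdot|_{X^u}$ is uniformly equivalent to the norm for which $u$ is orthonormal. It follows that $X^u$ is $(N,C)$-bounded with a uniform $C$: for the $\eta^i$, take the first $k$ covectors of the basis dual to $u$.

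The polynomial frame $X$ representing the jet is also $(N,C)$-bounded with a uniform $C$, and $|\cdot|_X$ is uniformly equivalent to the coordinate norm. By Theorem~\ref{t:compare}, the norms $|\cdot|_{X^u}$ and $|\cdot|_X$ are uniformly equivalent. Hence $u$ stays in a compact subset of $GL(n)$. Being adapted is a closed condition, so properness follows.

The adapted bases at $q$ form a principal homogeneous space for the group of invertible block upper triangular matrices whose first $k\times k$ block is orthogonal. Fix a left Haar measure on this group, and transport it by $a\mapsto ua$. The resulting density $\mu_q$ does not depend on $u$. Let $\g_u$ be the scalar product on $T_qM$ for which $u$ is orthonormal, and define
\begin{equation}\label{eq:extension}
\tilde\g_q=\int\g_u\,d\mu_q^{E_2}(u).
\end{equation}
Each $\g_u$ is positive definite and restricts to $\g_q$ on $\distr_q$, so the same is true of $\tilde\g_q$. By Lemma~\ref{l:average}, $\tilde\g_q$ is a smooth function of the $r$-jet of a frame. Finally, $\Gamma(u)$, $X^u$, $E_2$ and $\mu_q$ are determined by the germ of the structure alone. Hence local isometries preserve $\tilde\g$. \qed

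\section{Structures of unbounded step}

We prove Theorem~\ref{t:nogo}. Suppose that a local intrinsic complement, or a local intrinsic volume, is defined on all structures. Call it $F$. Let $p=n-k$. On $\R^n$, with coordinates $\xi=(x,y,v_3,\dots,v_k,w_1,\dots,w_p)$, consider the frame
\[
X^0_1=\partial_x,\qquad X^0_2=\partial_y+\sum_{j=1}^px^j\partial_{w_j},\qquad X^0_i=\partial_{v_i}\quad(3\le i\le k).
\]
It has step $p+1$ and is invariant under translations in $y$.

\begin{lemma}\label{l:peetre}
There is $r>p$ such that $F$ takes the same value at $0$ for $X^0$ and for every frame $X=X^0+O(|\xi|^r)$.
\end{lemma}

\begin{proof}
Otherwise, for each $r>p$ there is a germ $X^r=X^0+O(|\xi|^r)$ whose value at $0$ is at distance $\delta_r>0$ from that of $X^0$. Here we use a fixed Riemannian distance on the Grassmannian, or on the line of densities. Let $q_r$ be the point of the $y$-axis with $y=1/r$. Let $\beta$ be a cutoff supported in the unit ball and equal to $1$ near $0$. Put
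\[
X(\xi)=X^0(\xi)+\sum_{r>p}\beta\Big(\frac{\xi-q_r}{\eps_r}\Big)\,(X^r-X^0)(\xi-q_r).
\]
The term of index $r$ has $C^{r-1}$ norm $O(\eps_r)$ as $\eps_r\to0$. Choose $\eps_r\le\delta_r/r$ so small that this norm is at most $2^{-r}$, and that the balls $B(q_r,3\eps_r)$ are disjoint and avoid $0$.

Then $X$ is smooth and agrees with $X^0$ to infinite order at $0$. So it defines a structure near $0$. Its germ at $q_r$ is a translate of the germ of $X^r$ at $0$. Its germ at $q_r+2\eps_r\partial_y$ is a translate of that of $X^0$. Hence the difference quotient of $F$ between these two points is at least $r/2$. This contradicts the smoothness of $F$ at $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nogo}]
Take $r$ from the lemma. Use coordinates $(x,y,v,w_1,\dots,w_{p-1},z)$, and put $Z=z\partial_y+z^2\partial_z$. Consider the frame
\[
X_1=\partial_x,\qquad X_2=\partial_y+\sum_{j=1}^{p-1}x^j\partial_{w_j}+x^pZ+x^r\partial_z,\qquad X_i=\partial_{v_i}\quad(3\le i\le k).
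\]
At the origin, $\ad_{X_1}^jX_2=j!\,\partial_{w_j}$ for $1\le j<p$, and $\ad_{X_1}^rX_2=r!\,\partial_z$. So $X$ defines a structure near the origin.

For small $a>0$, let $q_a$ be the point of the $z$-axis with $z=a$. Near $q_a$, replace $(y,z)$ by $\tilde y=y-\log(z/a)$ and $w_p=1/a-1/z$. Then $\partial_y=\partial_{\tilde y}$ and $Z=\partial_{w_p}$. In these coordinates, centered at $q_a$, we have $X=X^0+O(|\xi|^r)$. By Lemma~\ref{l:peetre}, the expression of $F(q_a)$ in the basis $(\partial_x,\partial_y,\partial_v,\partial_{w_1},\dots,\partial_{w_{p-1}},Z)$ does not depend on $a$.

If $F$ is a volume, its value on this basis is thus a positive constant. But that value is $a^2$ times the value on the original coordinate basis, so it tends to $0$. This is a contradiction.

If $F$ is a complement, there is a fixed combination $\ell$ of $\partial_x,\partial_y,\partial_v$ such that $Z+\ell\in F(q_a)$ for all small $a$. These vectors span $\distr_{q_a}$. So the projection of $\partial_z$ onto $\distr_{q_a}$ along $F(q_a)$ is $-a^{-2}(a\partial_y+\ell)$. It is unbounded as $a\to0$, whether or not $\ell=0$. This contradicts the continuity of $F$ at the origin.
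\end{proof}

\section{The equivalence problem}

Let $\V$ be a complement with local basis $Z_1,\dots,Z_{n-k}$. Let $\zeta^j$ be the dual one-forms that annihilate $\distr$, and let $\theta=\log\nu_\omega(Z_1,\dots,Z_{n-k})$. By \cite[\S6]{BNR}, the difference $\chi^\V=\Delta_\omega-L^\V$ is the horizontal vector field given by
\begin{equation}\label{eq:chi}
\g(\chi^\V,V)=V\theta-\sum_j\zeta^j([V,Z_j]),\qquad V\text{ horizontal}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:equiv}]
Any other complement $\V_\ell$ is spanned by the $Z_j+\ell(Z_j)$, for a unique bundle map $\ell:TM/\distr\to\distr$. Passing to $\V_\ell$ changes neither $\theta$ nor the $\zeta^j$. Hence $\chi^{\V_\ell}=\chi^\V-\tau(\ell)$, where the bundle map $\tau:\mathrm{Hom}(TM/\distr,\distr)\to\distr$ is defined by
\[
\g(\tau(\ell),V)=\sum_j\zeta^j([V,\ell(Z_j)]).
\]
The right side is tensorial in $V$ and in $\ell$. It vanishes for all $\ell$ at $q$ exactly when $V(q)\in\K_q$. So compatibility is the equation
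\begin{equation}\label{eq:tau}
\tau(\ell)=\chi^\V,\qquad\text{where the image of }\tau_q\text{ is }\K_q^\perp\subset\distr_q .
\end{equation}

(i) If $\K=0$, then $\tau$ is onto and has a smooth right inverse. Conversely, let $0\ne V\in\K_q$. The number $\g(\chi^\V,V)$ does not depend on the complement, and replacing $\omega$ by $e^f\omega$ adds $df(V)$ to it. So it is nonzero for some volume, and that volume has no compatible complement.

(ii) Here $\tau$ has constant rank $k-\rank\K$. So \eqref{eq:tau} has a smooth solution if and only if $\chi^\V\perp\K$. The flow of a section $W$ of $\K$ preserves $\distr$, and so acts on $TM/\distr$. By \eqref{eq:chi}, $\mathcal L_W\nu_\omega=\g(\chi^\V,W)\,\nu_\omega$. This proves the criterion. The solutions are the sections of an affine bundle over $\ker\tau$, whose rank is $k(n-k)-k+\rank\K$. This number vanishes exactly when $n-k=1$ and $\K=0$.

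(iii) Start from the complement $\V$ of Theorem~\ref{t:main}. The extension $\tilde\g$ gives a scalar product on $TM/\distr\simeq\V$, hence on the domain of $\tau$. Take the solution $\ell$ of \eqref{eq:tau} of least norm at each point. It is smooth, since $\tau$ has constant rank, and it is determined by the germs of the structure and of $\omega$.

(iv) In analytic local bases, the map $\ell\mapsto\g(\tau(\ell),\cdot)\in\distr^*$ is given by an analytic matrix $T$. By Malgrange's theorem \cite[Ch.~VI, \S1]{Malgrange}, a system $T\ell=b$ with $T$ analytic and $b$ smooth has a smooth solution if and only if it has a formal solution at each point. Local solutions of \eqref{eq:tau} can be glued by a partition of unity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:Q3}]
Let $\omega$ be the volume of $\tilde\g$, or Popp's volume in the equiregular case. Let $\V_\ell$ be the compatible complement selected in (iii). Multiply the scalar product that $\tilde\g$ induces on $TM/\distr$ by the unique positive function that makes its density equal to $\nu_\omega$. Transport it to $\V_\ell$, and declare $\V_\ell$ orthogonal to $\distr$. This extension is local intrinsic and has volume $\omega$.
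\end{proof}

\begin{rmk}
For smooth distributions that are not analytic, and whose characteristic spaces jump in dimension, we give no criterion for an individual volume beyond equation \eqref{eq:tau}.
\end{rmk}

\subsection{An example with no compatible pair}

In \cite[\S10]{BNR} there is a quasi-contact structure on which Popp's volume has no compatible complement. The obstruction can affect all volumes and all metrics at once.

\begin{example}\label{ex:nopair}
Let $\mathcal D$ be a contact distribution on $\mathbb S^3$. Take a chart centered at a point $q_0$ in which $\mathcal D=\ker(dz-x\,dy)$. By cutting off a contact Hamiltonian, we get a contact vector field $U$ on $\mathbb S^3$ equal to $x\partial_x+y\partial_y+2z\partial_z$ near $q_0$. On $M=\mathbb S^3\times(\R/\mathbb Z)$ put
\[
\distr=\mathcal D\oplus\R W,\qquad W=\partial_t+U,
\]
with any metric. This structure is quasi-contact, and $\K=\R W$. The circle $\{q_0\}\times(\R/\mathbb Z)$ is a closed orbit of $W$. The return map acts on $TM/\distr$ as multiplication by $e^2$. So no positive density on $TM/\distr$ is invariant. By Theorem~\ref{t:equiv}(ii), no operator $L^\V$ is symmetric with respect to any volume.
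\end{example}

\section{Convergence of random walks}\label{s:walk}

Consider a complete structure of step at most $s$, with the complement $\V$ of Theorem~\ref{t:main}. Let $\sigma_q$ be as in \eqref{eq:micro}. Given a volume $\omega$, put $\chi=\Delta_\omega-L^\V$ and
\[
d\sigma_q^\eps(\lambda)=\Big(1+\tanh\frac{\eps\langle\lambda,\chi\rangle}{2}\Big)\,d\sigma_q(\lambda).
\]
This is a probability measure, since $\tanh$ is odd. Tilting the law of a step in order to produce a drift is in the spirit of the volume sampling of \cite{ABNR}.

\begin{prop}
Consider the walk that, from $q$, follows a geodesic of length $\eps$ in time $\eps^2/2k$, with initial covector drawn from $\sigma_q$, respectively from $\sigma_q^\eps$. As $\eps\to0$, it converges weakly on path space to the diffusion generated by $L^\V$, respectively by $\Delta_\omega$, provided that this diffusion does not explode.
\end{prop}

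\begin{proof}
By \cite[\S11]{BNR}, geodesic random walks whose step lengths tend to zero uniformly converge to a non-explosive diffusion, as soon as their rescaled one-step operators converge locally uniformly on test functions to its generator. For $\sigma_q$, this is \eqref{eq:micro}. For $\sigma_q^\eps$, the one-step operator has the additional term
\[
\frac{2k}{\eps^2}\int\big(\eps\langle\lambda,\grad\phi\rangle+O(\eps^2)\big)\Big(\frac\eps2\langle\lambda,\chi\rangle+O(\eps^3)\Big)d\sigma_q(\lambda)=\g(\chi,\grad\phi)+O(\eps),
\]
with locally uniform errors. The limit is therefore $L^\V\phi+\chi\phi=\Delta_\omega\phi$.
\end{proof}

If $\omega$ is the volume of Theorem~\ref{t:main}, or Popp's volume on an equiregular structure, then both walks are determined locally by the sub-Riemannian structure alone.

\end{document}
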